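\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\git}{/\!\!/}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Uns}{Uns}
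\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Birational geometry of GIT quotients and quiver varieties:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy, Craw and Schedler gave a condition under which a region of the GIT fan describes all small birational models of a GIT quotient. They verified it for Nakajima quiver varieties whose dimension vector admits a simple representation, and so showed that every projective crepant resolution of such an affine quiver variety is a quiver variety. We give short proofs of both theorems. The first needs only one curve for each wall and one line segment. For the second, a count of Jordan blocks replaces Kirwan surjectivity, and a pencil of module extensions replaces the analysis of singularities on the walls. The argument also covers unframed quivers with indivisible dimension vector.
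\end{abstract}

\maketitle

\section{Introduction}

A Nakajima quiver variety \cite{Nak94} is a Geometric Invariant Theory (GIT) quotient
\[
\fM_\theta(\bv,\bw)=\mu^{-1}(0)\git_\theta\, G .
\]
It depends on a graph, two dimension vectors $\bv,\bw$ and a character $\theta$ of $G=\prod_i\GL(v_i)$. When $\mu^{-1}(0)$ contains a simple representation, each generic $\theta$ gives a projective crepant resolution of $\fM_0(\bv,\bw)$. Extending \cite{BC}, Bellamy, Craw and Schedler \cite{BCS} proved that there are no others. They deduced this from a general theorem on GIT quotients in the tradition of Hu and Keel \cite{HK}.

We give short proofs of the general theorem and of its application to quiver varieties, with no additional hypotheses. No result of \cite{BCS} is used.

\subsection{The main result for GIT quotients}
Let a reductive group $G$ act on an affine variety $V$, which need not be normal. Put $X_\eta=V\git_\eta G$ and $Y=X_0$. A GIT chamber $C$ determines a quotient $X_C$, a linearisation map $L_C\colon G^\vee_\QQ\to\Pic(X_C/Y)_\QQ$, and a union of closed chambers $R_C$ called its GIT region. For $\eta$ in the closure of a chamber $C'$, let $X_{C'}\to\widetilde X_\eta\to X_\eta$ be the Stein factorisation of the natural morphism. The definitions are recalled in Sections~\ref{sec:background} and~\ref{sec:regions}. The following is \cite[Theorems~1.1 and~3.12]{BCS}.

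\begin{thm}\label{thm:git}
Let $C$ be a chamber satisfying Condition~\ref{cond}, and put $X=X_C$.
\begin{enumerate}
\item[(i)] The map $L_C$ is an isomorphism onto $N^1(X/Y)$ that carries $R_C$ onto $\Mov(X/Y)$. Two points of $R_C$ are GIT-equivalent if and only if their images are Mori equivalent. In particular, GIT chambers in $R_C$ correspond to Mori chambers in $\Mov(X/Y)$.
\item[(ii)] For $\eta\in R_C$, the section ring of $L_C(\eta)$ is finitely generated and its $\Proj$ is $\widetilde X_\eta$. For generic $\eta$, this is $X_\eta$.
\item[(iii)] The variety $X$ is a Mori Dream Space over $Y$.
\end{enumerate}
The small birational models of $X$ over $Y$ are the $\widetilde X_\eta$ with $\eta$ in the interior of $R_C$. The $\QQ$-factorial ones are the $X_\eta$ with $\eta\in R_C$ generic.
\end{thm}

\subsection{Application to quiver varieties}
Assume that $\bw\neq0$, that every $v_i$ is nonzero, and that $V=\mu^{-1}(0)$ contains a simple representation. The next two statements are \cite[Theorem~1.3 and Corollary~1.4]{BCS}.

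\begin{thm}\label{thm:quiver}
Let $C$ be any GIT chamber for the action of $G$ on $\mu^{-1}(0)$.
\begin{enumerate}
\item[(i)] Condition~\ref{cond} holds for $C$, and hence so do the conclusions of Theorem~\ref{thm:git}.
\item[(ii)] The region $R_C$ is a simplicial cone, and is a fundamental domain for the Namikawa--Weyl group $W$ acting on $G^\vee_\QQ$.
\end{enumerate}
The assignment $C\mapsto X_C$ induces a bijection from $W$-orbits of chambers to projective crepant resolutions of $\fM_0(\bv,\bw)$, up to isomorphism over $\fM_0(\bv,\bw)$.
\end{thm}

\begin{cor}\label{cor:all}
Each projective crepant resolution of $\fM_0(\bv,\bw)$ is isomorphic over $\fM_0(\bv,\bw)$ to $\fM_\theta(\bv,\bw)$ for a generic $\theta$.
\end{cor}

Here \emph{simplicial} means cut out by linearly independent inequalities. The cone may contain a line, as it does for $T^*\mathbb P^2$. Our proofs use the framing only to know that the dimension vector $(1,\bv)$ is indivisible, so we give them for any indivisible dimension vector.

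\subsection{Comparison with earlier work}
Our proof of Theorem~\ref{thm:git} shares two observations with \cite{BCS}: closed chambers give nef cones, and linearisation maps agree across flipping walls. We organise it around the fact that a curve contracted at a wall is an inner normal to that wall. This one fact gives the nef cones, the equality $\Pic(X/Y)_\QQ=N^1(X/Y)$, the Mori equivalence classes and the movable cone. We neither construct flips nor quote results about relative Mori Dream Spaces.

The larger saving is in Theorem~\ref{thm:quiver}. The original proof has three parts, each of which rests on substantial theorems.
\begin{itemize}
\item Surjectivity of $L_C$ is deduced there from the Kirwan surjectivity theorem of McGerty and Nevins \cite{MN} and from Nakajima's theorem on the cycle map \cite{Nak01}. We prove it directly in Proposition~\ref{prop:pic}.
\item The walls are analysed there using the description of the singular locus of a quiver variety \cite{BS}, semismallness and symplectic leaves \cite{Kal}. We use the linear algebra of Lemma~\ref{lem:pencil}.
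\item The statement that the movable cone is a fundamental domain for $W$ (see \cite[\S2]{BPW}) is an input there. Here it is a consequence of the proof.
\end{itemize}
Beyond the foundations of GIT and quiver varieties, we use the Bia{\l}ynicki-Birula decomposition, Rosenlicht's lemma on units, the negativity lemma and the basic theory of finite reflection groups. The theory of symplectic singularities enters only in the last paragraph of the proof, to match the group we construct with Namikawa's.

Several ingredients have precedents. The Jordan block count is of the kind used for finite fields by Hua \cite{Hua} and Hausel \cite{Hau}. Its conclusion is the property called $2$-modularity in \cite{HSS}, whose link with factoriality goes back to Avramov \cite{Av}. The one-parameter deformation with its scaling action comes from Crawley-Boevey and Van den Bergh \cite{CBVdB}. The estimate for extensions is the easy part of \cite[Lemma~1]{CB00}, and curves of extensions are a familiar tool in wall-crossing; see for example \cite{BM}. The idea of obtaining an integral reflection by comparing two linearisation maps is taken from \cite[Proposition~4.12]{BCS}. We recover only the consequence of \cite{MN} for line bundles, and only when a simple representation exists. A far-reaching extension of \cite{MN}, which uses that theorem as an input, is given in \cite{DH26}.

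\medskip
\noindent\textbf{Notation.} We work over an algebraically closed field $\kk$ of characteristic zero. Varieties are irreducible, and a \emph{curve} is a complete variety of dimension one.

\section{Background}\label{sec:background}

\subsection{Birational geometry}
Let $f\colon X\to Y$ be projective, with $X$ normal and $Y$ affine. Put $\Pic(X/Y)=\Pic(X)/f^*\Pic(Y)$, and let $N^1(X/Y)$ be the quotient of $\Pic(X/Y)_\QQ$ by the classes of degree zero on all curves. A class is \emph{movable} if its stable base locus has codimension at least two, and $\Mov(X/Y)$ is the closure of the convex cone of movable classes. A curve on which a class is negative lies in the stable base locus of that class. Hence
\begin{equation}\label{eq:negative}
\text{a class that is negative on curves covering a divisor, or all of $X$, is not movable.}
\end{equation}

Represent a positive multiple of a class $P$ by a line bundle. If its section ring is finitely generated, we obtain a rational map $X\dashrightarrow X(P)$ to the $\Proj$ of that ring. Two classes are \emph{Mori equivalent} if these maps agree up to an isomorphism of their targets, and a \emph{Mori chamber} is an equivalence class with nonempty interior. Suppose that $P=g^*H$, where $g\colon X\to Z$ is a morphism of projective $Y$-varieties, $g_*\cO_X=\cO_Z$ and $H$ is ample. By the projection formula, the section ring of $P$ is then finitely generated, and $X\dashrightarrow X(P)$ is $g$.

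A \emph{small birational model} of $X$ is a normal variety $X'$, projective over $Y$, with a birational map $X\dashrightarrow X'$ over $Y$ that is an isomorphism in codimension one. It has the same prime divisors, class group and section rings as $X$. We call $X$ a \emph{Mori Dream Space} over $Y$ if $X$ is $\QQ$-factorial, $\Pic(X/Y)_\QQ=N^1(X/Y)$, and $\Mov(X/Y)$ is the union of the nef cones of finitely many $\QQ$-factorial small birational models, including $X$, each cone being generated by finitely many classes that are semiample on that model.

For a morphism $\tau$ of projective $Y$-varieties, let $\Exc(\tau)$ be the union of the curves contracted by $\tau$. This set is closed. We say that $\tau$ is \emph{of fibre type}, \emph{divisorial} or \emph{small} according as $\Exc(\tau)$ has codimension zero, one or at least two. These are the usual notions for the Stein factorisation of $\tau$.

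\subsection{GIT quotients and the linearisation map}
We recall the standard framework of variation of GIT \cite{DH,Tha,Res,Hal}. For $\eta\in G^\vee_\QQ$, write $V^\eta$ and $V^{\eta\text{-st}}$ for the semistable and stable loci. The good quotient $X_\eta$ of $V^\eta$ is projective over $Y$. Parameters with the same nonempty semistable locus are \emph{GIT-equivalent}, and the equivalence classes are the relative interiors of the cones of a finite rational polyhedral fan. A parameter $\theta$ is \emph{generic} if $V^\theta=V^{\theta\text{-st}}\ne\emptyset$. The classes of generic parameters are open cones, called \emph{chambers}. A \emph{wall} of a chamber $C$ is a facet of $\overline C$. Put $X_C=X_\theta$ for $\theta\in C$.

A character linearises the trivial bundle on $V^\theta$, and a power of this bundle descends to $X_C$. This defines the \emph{linearisation map} $L_C\colon G^\vee_\QQ\to\Pic(X_C/Y)_\QQ$.

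\subsection{Variation of GIT quotient}
For $\theta\in C$ and $\eta\in\overline C$, we have $V^{\eta\text{-st}}\subseteq V^\theta\subseteq V^\eta$. The second inclusion induces a projective surjection $\tau_\eta\colon X_C\to X_\eta$, and
\begin{equation}\label{eq:pullback}
L_C(\eta)=\tau_\eta^*H_\eta ,
\end{equation}
where $H_\eta$ is the natural ample class on $X_\eta$. Thus $L_C(\eta)$ is semiample, and it has degree zero exactly on the curves contracted by $\tau_\eta$. The \emph{unstable locus} $\Uns(\tau_\eta)$ is the complement in $X_C$ of the open set $V^{\eta\text{-st}}/G$. It contains $\Exc(\tau_\eta)$.

The \emph{morphism at a wall} of $C$ is $\tau_\eta$ for $\eta$ in the relative interior of that wall. If the wall separates chambers $C_\pm$, we write $\tau_\pm\colon X_{C_\pm}\to X_\eta$ for the two morphisms.

\section{Relative Mori Dream Spaces from GIT}

\subsection{GIT regions}\label{sec:regions}
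Call a wall \emph{interior} if it separates two chambers and both $\tau_\pm$ are small, and call it a \emph{boundary wall} otherwise. The \emph{GIT region} $R_C$ is the union of the closures of the chambers that can be reached from $C$ by crossing interior walls. The hypothesis of Theorem~\ref{thm:git} is \cite[Condition~3.3]{BCS}:

\begin{cond}\label{cond}\leavevmode
\begin{enumerate}
\item[(1)] The variety $X_C$ is normal and $\QQ$-factorial, and $L_C$ is an isomorphism.
\item[(2)] At each interior wall of a chamber in $R_C$, both $X_{C_\pm}$ are normal, both $\Uns(\tau_\pm)$ have codimension at least two, and both $\tau_\pm$ contract a curve.
\item[(3)] At each boundary wall of a chamber $C'\subset R_C$, the morphism from $X_{C'}$ is divisorial or of fibre type.
\end{enumerate}
\end{cond}

\subsection{The main result}

\begin{lem}\label{lem:normal}
Let $C$ be any chamber.
\begin{enumerate}
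\item[(i)] If a curve $\ell\subset X_C$ is contracted at a wall, then the linear form $\eta\mapsto L_C(\eta)\cdot\ell$ is positive on $C$ and zero on that wall.
\item[(ii)] Suppose that a curve is contracted at every wall of $C$. Then $L_C(\eta)$ is nef if and only if $\eta\in\overline C$. In that case, the curves on which it has degree zero determine the GIT-equivalence class of $\eta$. If $L_C(\eta)$ has degree zero on all curves, then $V^\eta=V$ and $L_C(\eta)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:pullback}, the form is positive on $C$ and vanishes on the relative interior of the wall. This is (i). In (ii), these forms therefore define the cone $\overline C$ and each of its faces. Together with \eqref{eq:pullback}, this gives the first two claims. For the last, we find that $\eta$ is GIT-equivalent to $0$. So $V^\eta=V$ and $X_\eta=Y$, and $L_C(\eta)$ is pulled back from $Y$.
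\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:git}]
Throughout, $C'$ denotes a chamber in $R_C$.

\emph{The nef cones.} The two quotients at an interior wall share the open set $V^{\eta\text{-st}}/G$. Its complements have codimension at least two, and the bundles descended from a given character agree on it. So each $X_{C'}$ is a small birational model of $X$, compatibly with these bundles. By Condition~\ref{cond}(1), these bundles and pullbacks from $Y$ span $\Cl(X)_\QQ=\Cl(X_{C'})_\QQ$. Hence $X_{C'}$ is $\QQ$-factorial, and all the $L_{C'}$ are one isomorphism $L$. Lemma~\ref{lem:normal}(ii) applies to every $C'$ and gives
\[
\Pic(X/Y)_\QQ=N^1(X/Y),\qquad \Nef(X_{C'}/Y)=L(\overline{C'}).
\]
For $\eta\in\overline{C'}$, the class $L(\eta)$ is the pullback of an ample class along $X_{C'}\to\widetilde X_\eta$. This proves (ii), and shows that $L(R_C)$ consists of movable classes.

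\emph{The movable cone.} Let $\eta\notin R_C$. Choose $\theta\in C$ outside the finitely many subspaces spanned by $\eta$ and a GIT cone of codimension at least two. The segment $[\theta,\eta)$ misses all such cones, so it first leaves $R_C$ through a boundary wall of some $C'$. By Lemma~\ref{lem:normal}(i), $L(\eta)$ is negative on every curve contracted at that wall. These curves cover a divisor or all of $X_{C'}$, so $L(\eta)$ is not movable by \eqref{eq:negative}. As $R_C$ is closed, $L(R_C)=\Mov(X/Y)$. This proves (iii), and shows that $R_C$ is a convex polyhedral cone.

\emph{Mori equivalence.} GIT-equivalent points of $R_C$ give Mori equivalent classes by (ii). Conversely, let $\eta\in\overline{C'}$ and $\eta'\in R_C$ give Mori equivalent classes. Then $L(\eta')$ is also the pullback of an ample class along $X_{C'}\to\widetilde X_\eta\cong\widetilde X_{\eta'}$, because this can be checked in codimension one. So $L(\eta)$ and $L(\eta')$ are nef on $X_{C'}$ and vanish on the same curves. Lemma~\ref{lem:normal}(ii) completes the proof of (i).

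\emph{The models.} An ample class on a small birational model is movable on $X$, so that model is some $\widetilde X_\eta$ with $\eta\in R_C$. If the model is $\QQ$-factorial, its ample cone is open in $N^1(X/Y)$ and we may take $\eta$ generic. If $\eta\in\overline{C'}$ is interior to $R_C$, then $L(\eta-\varepsilon\theta')$ is movable for $\theta'\in C'$ and small $\varepsilon>0$. It is negative on the curves contracted by $\tau_\eta$, so $\tau_\eta$ is small by \eqref{eq:negative}. Any other $\eta\in R_C$ lies on a boundary wall of some $C'$. Then $\tau_\eta$ contracts all curves contracted at that wall, so it is not small.
\end{proof}

\section{Nakajima quiver varieties}

\subsection{Quiver varieties}
Let $Q=(Q_0,Q_1)$ be a finite quiver with at least two vertices; loops are allowed. Let $\alpha\in\ZZ_{>0}^{Q_0}$ be indivisible, and put
\[
E=\Rep(Q,\alpha),\qquad G=\Big(\prod_{i\in Q_0}\GL(\alpha_i)\Big)\Big/\kk^\times,\qquad G^\vee=\{\theta\in\Hom(\ZZ^{Q_0},\ZZ)\mid\theta(\alpha)=0\}.
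\]
The space $T^*E=E\oplus E^*$ parametrises representations of the doubled quiver. The moment map $\mu\colon T^*E\to\fg^*$ is given by $\mu(x,y)(\xi)=\langle y,\xi x\rangle$, or in matrix form by $\sum_{a\in Q_1}[x_a,y_a]$. The points of $V=\mu^{-1}(0)$ are the modules of dimension vector $\alpha$ over the preprojective algebra. To obtain $X_\theta=\fM_\theta(\bv,\bw)$, orient the graph, add a vertex $\infty$ with $w_i$ arrows to each vertex $i$, and take $\alpha=(1,\bv)$.

We assume that $V$ contains a simple module. By \cite[Theorems~1.2 and~5.6]{CB01}, $V$ is then a variety, and the assumption is equivalent to
\begin{equation}\label{eq:sigma}
(\beta,\alpha-\beta)\le-2\qquad\text{for all dimension vectors }0<\beta<\alpha ,
\end{equation}
where $(\beta,\gamma)=2\sum_i\beta_i\gamma_i-\sum_{a\colon i\to j}(\beta_i\gamma_j+\beta_j\gamma_i)$, the last sum being over $Q_1$.

By King's criterion \cite{King}, a representation is $\theta$-semistable (resp.\ $\theta$-stable) if and only if $\theta(A):=\theta(\underline{\dim}\,A)$ is nonnegative (resp.\ positive) for each proper nonzero subrepresentation $A$. A simple module is stable for every $\theta$. As $\alpha$ is indivisible, a general $\theta$ satisfies
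\begin{equation}\label{eq:general}
\theta(\beta)\neq0\qquad\text{for all }0<\beta<\alpha ,
\end{equation}
and then semistability and stability agree on all of $T^*E$. So the closed chambers cover $G^\vee_\QQ$, and every wall separates two chambers.

The stable locus in $T^*E$ is a principal $G$-bundle over its quotient, and $\mu$ is smooth on it. Hence $X_C$ is nonsingular and symplectic, and $L_C$ comes from a homomorphism $G^\vee\to\Pic(X_C)$. The variety $Y$ is normal \cite{CB03}, and $f\colon X_C\to Y$ is an isomorphism over the simple locus, so $f$ is a crepant resolution. Any two projective crepant resolutions of $Y$ are isomorphic in codimension one. Indeed, on a common resolution, the divisors exceptional over either one are those of positive discrepancy over $Y$.

\subsection{Surjectivity of the linearisation map}
Fix an integral $\theta\in C$ satisfying \eqref{eq:general}. Its differential is $d\theta(\xi)=\sum_i\theta_i\operatorname{tr}\xi_i$. Let $\fh\subset\fg$ be the kernel of $d\theta$.

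\begin{lem}\label{lem:count}
The set of pairs $(x,\xi)\in E\times(\fh\setminus\{0\})$ with $\xi x=0$ has dimension at most $\dim E-2$.
\end{lem}

\begin{proof}
Lift $\xi$ to a tuple of matrices $(\xi_i)$. For each eigenvalue $c$ and each $k\ge1$, form the vector whose $i$th entry is the number of Jordan blocks of $\xi_i$ with eigenvalue $c$ and size at least $k$. List the nonzero vectors so obtained as $\beta^1,\dots,\beta^m$. Their sum is $\alpha$, and $m\ge2$ because the lift is not a scalar.

The maps intertwining two Jordan blocks of sizes $p,q$ with equal eigenvalue form a space of dimension $\min(p,q)$. So the maps intertwining $\xi_i$ and $\xi_j$ form a space of dimension $\sum_r\beta^r_i\beta^r_j$. Writing $E^\xi=\{x\mid\xi x=0\}$, we obtain from \eqref{eq:sigma} that
\begin{align*}
\codim_EE^\xi-\dim(G\cdot\xi)
&=\sum_{a\colon i\to j}\Big(\alpha_i\alpha_j-\sum_r\beta^r_i\beta^r_j\Big)-\sum_i\Big(\alpha_i^2-\sum_r(\beta^r_i)^2\Big)\\
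&=-\frac12\sum_{r=1}^m(\beta^r,\alpha-\beta^r)\ \ge\ m .
\end{align*}
Thus the pairs lying over the conjugacy class of $\xi$ have dimension at most $\dim E-m$.

There are finitely many Jordan types, so it remains to see that the conjugacy classes in $\fh$ of a given type depend on at most $m-2$ parameters. Let $c_1,\dots,c_e$ be the distinct eigenvalues, so that $e\le m$. Modulo scalars they give $e-1$ parameters, which settles the case $e=1$. If $e\ge2$, let $\gamma^1,\dots,\gamma^e$ be the dimension vectors of the generalised eigenspaces. The equation $d\theta(\xi)=\sum_jc_j\,\theta(\gamma^j)=0$ is nontrivial by \eqref{eq:general}, and leaves $e-2$ parameters.
\end{proof}

We use two classical facts. First, every linearisation of the trivial line bundle on a variety with an action of a connected group is given by a character. This follows from Rosenlicht's lemma that a unit on a product of two varieties is a product of units on the factors \cite[\S\S1--2]{KKV}.

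Second, let $Z$ be a nonsingular, locally closed, invariant subvariety of a projective space with a linear $\kk^\times$-action, such that $\lim_{s\to0}s\cdot z$ exists in $Z$ for all $z\in Z$. Let $\Phi_1,\dots,\Phi_n$ be the components of the fixed locus, and let $Z_j$ be the set of points with limit in $\Phi_j$. By \cite[Theorem~4.1]{BB}, the cell $Z_j$ is nonsingular and locally closed, the limit map $Z_j\to\Phi_j$ is a Zariski-locally trivial bundle of affine spaces, and $T_pZ_j$ is the sum of the nonnegative weight spaces in $T_pZ$ for $p\in\Phi_j$. The limit of a point is its component of lowest weight. So if the $\Phi_j$ are ordered by weight, each $Z_{\le j}=Z_1\cup\dots\cup Z_j$ is open.

\begin{prop}\label{prop:pic}
The homomorphism $G^\vee\to\Pic(X_C)$ is surjective.
\end{prop}

\begin{proof}
Let $\cV$ be the $\theta$-stable locus in
\[
\mu^{-1}(\kk\,d\theta)=\{(x,y)\mid \langle y,\fh x\rangle=0\}.
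\]
It is nonsingular of pure dimension $2\dim E-\dim\fh$. Writing $\mu=t\,d\theta$ defines a smooth morphism $t\colon\cX=\cV/G\to\mathbb A^1$ with zero fibre $X=X_C$. We show that both maps in $G^\vee\to\Pic(\cX)\to\Pic(X)$ are onto.

Let $E_k\subseteq E$ be the locus where the stabiliser in $\fh$ has dimension $k$. For $k\ge1$, Lemma~\ref{lem:count} gives $\dim E_k\le\dim E-2-k$. The fibres of $\cV\to E$ over $E_k$ have dimension at most $\dim E-\dim\fh+k$, so the preimage of $E_k$ has codimension at least two in $\cV$. The rest of $\cV$ is open in a vector bundle over the open subset $E_0$ of the vector space $E$. Therefore $\cV$ is irreducible and $\Pic(\cV)=0$. Every line bundle on $\cX$ thus descends from a linearisation of $\cO_\cV$, that is, from a character.

Now let $\kk^\times$ scale $T^*E$. Limits as $s\to0$ exist in $\cX$, because $\cX$ is projective over the affine cone $\mu^{-1}(\kk\,d\theta)\git G$. The function $t$ has weight two, so $\cX$ and $X$ have the same fixed components $\Phi_j$, with cells $\cX_j$ and $X_j=\cX_j\cap X$. At a point of $\Phi_j$, the form $dt$ is nonzero on the weight two part of the tangent space. Hence $\cX_j$ meets $X$ transversally there, and so at the general point of $X_j$.

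We prove by induction that $\Pic(\cX)\to\Pic(X_{\le j})$ is onto. A line bundle on $X_1$ is pulled back from $\Phi_1$. It therefore extends to $\cX_1$, and then to the nonsingular variety $\cX$. For $j>1$, the kernel of $\Pic(X_{\le j})\to\Pic(X_{\le j-1})$ is zero unless $X_j$ is a divisor, in which case it is generated by $X_j$. By transversality, the closure of $\cX_j$ is then a divisor on $\cX$ whose restriction to $X_{\le j}$ is $X_j$. This completes the induction.
\end{proof}

\begin{rem}
The $A_1$ surface singularity shows why we deform. There $V$ is the quadric cone $ad=bc$, which is not factorial, whereas $\mu^{-1}(\kk\,d\theta)=\mathbb A^4$.
\end{rem}

\subsection{Applying the main result}

\begin{lem}\label{lem:pencil}
For every chamber $C$ and every $\eta\in\overline C\setminus C$, we have $\Exc(\tau_\eta)=\Uns(\tau_\eta)\neq\emptyset$.
\end{lem}

\begin{proof}
Let $\theta\in C$. If $\Uns(\tau_\eta)$ were empty, surjectivity of $\tau_\eta$ would give $V^{\eta\text{-st}}=V^\theta=V^\eta$, contrary to $\eta\notin C$. Now let $M$ be any $\theta$-stable module that is not $\eta$-stable. We must find a contracted curve through $[M]$.

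Replace $\theta$ by $\theta+n\eta\in C$ with $n\gg0$, and choose a proper nonzero submodule $A\subset M$ with $\theta(A)$ minimal. Only finitely many dimension vectors occur, and the minimum of $\eta$ on such submodules is zero. Hence $\eta(A)=0$. Put $B=M/A$.

\emph{Every nonsplit extension $0\to A\to N\to B\to0$ is $\theta$-semistable.} Let $S\subseteq N$ be a submodule, let $A'=S\cap A$, and let $B'$ be the image of $S$ in $B$. If $B'\ne B$, then minimality applied to the preimage of $B'$ in $M$ gives $\theta(B')\ge0$, and also $\theta(A')\ge0$. If $B'=B$, then $A'\neq0$ because the extension does not split, and minimality gives $\theta(A')\ge\theta(A)=-\theta(B')$. In both cases $\theta(S)=\theta(A')+\theta(B')\ge0$.

\emph{There is a pencil of such extensions through $M$.} Let $\beta,\gamma$ be the dimension vectors of $A,B$, and put $d=\sum_i\beta_i\gamma_i$. Consider representations of the doubled quiver in block form
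\[
N_z=\begin{pmatrix}A&z\\0&B\end{pmatrix}.
\]
The corner $z$ ranges over a vector space of dimension $2d-(\beta,\gamma)$, which is at least $2d+2$ by \eqref{eq:sigma}. The equation $\mu(N_z)=0$ imposes $d$ linear conditions on $z$. The solutions that give split extensions form the image of a linear map from $\bigoplus_i\Hom(B_i,A_i)$, which has dimension $d$. The stable module $M$ is nonsplit. So there is a plane $\Lambda$ of solutions that contains the corner of $M$, with $N_z$ nonsplit for all $z\in\Lambda\setminus\{0\}$.

We obtain a morphism $\Lambda\setminus\{0\}\to V^\theta$. The one-parameter subgroup of $G$ that scales $A$ and fixes $B$ scales $z$, and a character $\zeta$ has weight $\zeta(A)$ on it. So the morphism descends to a map $\mathbb P^1\to X_C$ through $[M]$ along which $L_C(\zeta)$ has degree $\zeta(A)$. Its image is a curve since $\theta(A)>0$, and this curve is contracted by $\tau_\eta$ since $\eta(A)=0$.
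\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}(i) and Corollary~\ref{cor:all}]
By Lemma~\ref{lem:pencil}, a curve is contracted at every wall. If $L_C(\eta)$ is numerically trivial, then Lemma~\ref{lem:normal}(ii) shows that the $G$-fixed point $0\in V$ is $\eta$-semistable, which forces $\eta=0$. With Proposition~\ref{prop:pic}, this gives
\begin{equation}\label{eq:lattice}
G^\vee\cong\Pic(X_C)=\Pic(X_C/Y).
\end{equation}
As $X_C$ is nonsingular, Condition~\ref{cond}(1) holds. Condition~\ref{cond}(2) is immediate from Lemma~\ref{lem:pencil}. At a boundary wall, one of the birational morphisms $\tau_\pm$ contracts a divisor. The crepant resolutions $X_{C_\pm}$ are isomorphic in codimension one over $X_\eta$, so both morphisms do. This is Condition~\ref{cond}(3).

A projective crepant resolution of $Y$ is a $\QQ$-factorial small birational model of $X_C$, so Theorem~\ref{thm:git} gives the corollary.
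\end{proof}

\subsection{The Namikawa--Weyl group}
Identify the prime divisors and Picard groups of all the $X_{C'}$ with those of $X=X_C$ by strict transform, and write $\Mov=\Mov(X/Y)$. By Theorem~\ref{thm:git} and the first step of its proof,
\begin{equation}\label{eq:regions}
R_{C'}=L_{C'}^{-1}(\Mov),\qquad\text{and}\qquad R_{C'}=R_{C''}\iff L_{C'}=L_{C''}.
\end{equation}
For each facet $F$ of $\Mov$, choose a linear form $\ell_F\ne0$ that vanishes on $F$ and is nonnegative on $\Mov$. By \eqref{eq:negative} and Lemma~\ref{lem:normal}(i), $L_{C'}$ maps each boundary wall of $C'$ into a facet.

\begin{lem}\label{lem:reflection}
Let $C_\pm$ be separated by a boundary wall that $L_{C_-}$ maps into the facet $F$. Exactly one prime divisor $D_F$ is negative on $\ell_F$, and $\Uns(\tau_-)=D_F$. Moreover $L_{C_+}=s_F\circ L_{C_-}$, where $s_F$ is the reflection that fixes $F$ and negates $D_F$.
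\end{lem}

\begin{proof}
The curves contracted by $\tau_-$ are numerically positive multiples of $\ell_F$. The negativity lemma \cite[Lemma~3.39]{KM} says that a nonzero effective divisor exceptional for a projective birational morphism is negative on some contracted curve. So a prime divisor $D$ contracted by $\tau_-$ is negative on $\ell_F$. Any prime divisor negative on $\ell_F$ contains all the contracted curves, so by Lemma~\ref{lem:pencil} it contains $\Uns(\tau_-)\supseteq D$. This proves the first claim.

The automorphism $s=L_{C_+}\circ L_{C_-}^{-1}$ fixes the span of $F$ pointwise, by \eqref{eq:pullback}. The bundles $L_{C_\pm}(\zeta)$ agree away from $\Uns(\tau_-)=D_F$, so $s-1$ takes values in $\QQ D_F$. Thus $D_F$ is an eigenvector of $s$ outside the span of $F$. Its eigenvalue is $\det s$, which is $\pm1$ by \eqref{eq:lattice}. Finally $s\neq1$: for $\theta\in C_+$, the class $L_{C_+}(\theta)$ is movable, while $L_{C_-}(\theta)$ is negative on $\ell_F$.
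\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:quiver}]
Every region has a boundary wall in each of its facets. So $s_F$ is defined for each facet $F$, and the group $W$ generated by the $s_F$ preserves the set of linearisation maps, by Lemma~\ref{lem:reflection}. Any two chambers are joined by a sequence of wall crossings, so this finite set is $\{w\circ L_C\mid w\in W\}$. In particular, $W$ is finite.

Let $W$ act on $G^\vee_\QQ$ through $L_C$. If $L_{C'}=w^{-1}\circ L_C$, then $w$ acts as $L_{C'}^{-1}\circ L_C$. By Theorem~\ref{thm:git}, this map sends $R_C$ onto $R_{C'}$, and sends each chamber of $R_C$ to a chamber that defines the same resolution. By \eqref{eq:regions}, $W$ therefore permutes the regions simply transitively. So no reflecting hyperplane meets the interior of $R_C$, while each facet of $R_C$ lies in one. This says that $R_C$ is a closed Weyl chamber for the finite reflection group $W$. Hence it is simplicial and is a fundamental domain \cite[\S\S1.3, 1.12]{Hum}. The $W$-orbits of GIT chambers are represented uniquely by the chambers in $R_C$, and these correspond bijectively to the projective crepant resolutions by Theorem~\ref{thm:git}.

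It remains to recognise $W$ as Namikawa's group, which is defined as follows for $\kk=\mathbb C$; see \cite[\S1]{Nam} and \cite[\S2.2]{BPW}. Each $f$-exceptional prime divisor $D$ lies over a codimension two stratum of $Y$ with Kleinian transverse slice. The general fibre of $D\to f(D)$ is a monodromy orbit of $(-2)$-curves in the resolved slice, and their common numerical class $\ell_D$ satisfies $D\cdot\ell_D<0$. The Namikawa--Weyl group is the product of the Weyl groups of the resulting folded Dynkin diagrams. It has one simple reflection for each $D$, which fixes $\ell_D^\perp$ and negates $D$.\footnote{In \cite{Nam} the group acts on $H^2(X,\mathbb C)$ as the Galois group of the map from Poisson deformations of $X$ to those of $Y$. Restriction to the resolved slices is equivariant. Restriction to $Y_{\mathrm{reg}}$ is invariant, being the period of the induced deformation of $Y_{\mathrm{reg}}$. So each element changes a class by a combination of exceptional divisors, and this combination can be read off on the slices. This gives the stated formula.}

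A contracted curve through a general point of $D_F$ is a component of such a fibre, so $s_F$ is the simple reflection attached to $D_F$. Conversely, an exceptional prime divisor $D$ lies outside $\Mov$ by \eqref{eq:negative}. It is therefore negative on some $\ell_F$, and so equals $D_F$. The two groups have the same generators.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av} L.~L. Avramov, \emph{Complete intersections and symmetric algebras}, J. Algebra \textbf{73} (1981), 248--263.

\bibitem{BM} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

\bibitem{BC} G.~Bellamy and A.~Craw, \emph{Birational geometry of symplectic quotient singularities}, Invent. Math. \textbf{222} (2020), 399--468.

\bibitem{BCS} G.~Bellamy, A.~Craw and T.~Schedler, \emph{Birational geometry of quiver varieties and other GIT quotients}, arXiv:2212.09623.

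\bibitem{BS} G.~Bellamy and T.~Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. \textbf{27} (2021), Paper No.~36.

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{BPW} T.~Braden, N.~Proudfoot and B.~Webster, \emph{Quantizations of conical symplectic resolutions I: local and global structure}, Ast\'erisque \textbf{384} (2016), 1--73.

\bibitem{CB00} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem{CB03} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003), 55--79.

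\bibitem{CBVdB} W.~Crawley-Boevey and M.~Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, with an appendix by H.~Nakajima, Invent. Math. \textbf{155} (2004), 537--559.

\bibitem{DH26} B.~Davison and L.~Hennecart, \emph{Tautological generation of preprojective BPS cohomology}, arXiv:2611.16036.

\bibitem{DH} I.~Dolgachev and Y.~Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES \textbf{87} (1998), 5--56.

\bibitem{Hal} M.~Halic, \emph{Quotients of affine spaces for actions of reductive groups}, arXiv:math/0412278.

\bibitem{Hau} T.~Hausel, \emph{Kac's conjecture from Nakajima quiver varieties}, Invent. Math. \textbf{181} (2010), 21--37.

\bibitem{HSS} H.-C. Herbig, G.~W. Schwarz and C.~Seaton, \emph{Symplectic quotients have symplectic singularities}, Compositio Math. \textbf{156} (2020), 613--646.

\bibitem{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

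\bibitem{Hua} J.~Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra \textbf{226} (2000), 1011--1033.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Kal} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem{King} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{KKV} F.~Knop, H.~Kraft and T.~Vust, \emph{The Picard group of a $G$-variety}, in Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. \textbf{13}, Birkh\"auser, 1989, 77--87.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{MN} K.~McGerty and T.~Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. \textbf{212} (2018), 161--187.

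\bibitem{Nak94} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem{Nak01} H.~Nakajima, \emph{Quiver varieties and finite-dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

\bibitem{Nam} Y.~Namikawa, \emph{Poisson deformations of affine symplectic varieties, II}, Kyoto J. Math. \textbf{50} (2010), 727--752.

\bibitem{Res} N.~Ressayre, \emph{The GIT-equivalence for $G$-line bundles}, Geom. Dedicata \textbf{81} (2000), 295--324.

\bibitem{Tha} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\end{thebibliography}

\end{document}
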